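\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[A linear test for periodic sails]{A linear test for fundamental domains of multidimensional periodic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it AMS Subject Classification:} primary 11J70, secondary 11Y16, 52B20.}
\keywords{Klein sails, lattice polytopes, arithmetic complexity}

\begin{document}

\begin{abstract}
O.~Karpenkov showed that a conjectured fundamental domain of a two-dimensional periodic Klein sail with $N$ faces can be tested in $O(N^4)$ operations. We give a test that works in every fixed dimension and is linear in the size of the conjecture, which is optimal. For sails of dimension at most three this size is proportional to the number of faces. The number of operations does not depend on the magnitude of the integers involved. The test needs no classification of faces, no greatest common divisors, and no basis of the unit group. We also prove Karpenkov's conjecture that the last of his seven conditions follows from the others, and show that the sixth is redundant too.
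\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction, definitions, and earlier results}

The aim of this paper is to find how many operations are needed to verify a period of a multidimensional continued fraction. We work with the geometric continued fractions of F.~Klein~\cite{Kle}. Their periods are finite sets of convex polytopes. In practice a period is often guessed from an approximate picture, and then the guess has to be proved.

\subsection{Periodic continued fractions in the sense of Klein}

Fix $n\ge1$ and put $d=n+1$. Throughout, $A\in SL(d,\Z)$ is an operator whose characteristic polynomial is irreducible over $\Q$ and has only real roots. The hyperplanes spanned by its eigenvectors cut $\R^d$ into $2^d$ open {\it orthants}. For an orthant $K$ put $\mathcal K=\conv(K\cap\Z^d)$. The boundary of $\mathcal K$ is the {\it sail} of $K$. The sails together form the {\it $n$-dimensional continued fraction} of $A$.

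The rational operators commuting with $A$ form the field $\Q[A]$. Its multiplicative group acts simply transitively on nonzero rational vectors, and also on nonzero rational linear forms. By irreducibility, a nonzero rational vector has no zero coordinate in an eigenbasis, and a nonzero rational form vanishes on no eigenvector.

Let $\Gamma$ be the group of operators in $SL(d,\Z)$ that commute with $A$ and have positive eigenvalues. It preserves each sail. We use the following classical facts (see \cite{Tsu}, \cite{Lac}, \cite{KarB}). The set $\mathcal K$ is closed and is locally a convex polyhedron. The faces of the sail are bounded polytopes with integer vertices. The group $\Gamma$ permutes them freely with finitely many orbits, and the quotient of the sail is a torus. A {\it fundamental domain} is a set of representatives of the orbits of faces.

All polytopes below are convex. A {\it facet} of a polytope is a face of codimension one, and a facet of a sail is a face of dimension $n$. Let $F$ be an $n$-dimensional polytope whose hyperplane avoids the origin. We write $\ell_F$ for the linear form equal to $1$ on $F$. The pyramid $\conv(0,F)$ is {\it empty} if all its nonzero integer points lie in $F$.

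\subsection{Known methods of constructing and testing sails}

Constructions of fundamental domains go back to T.~Shintani~\cite{Shi}. E.~Korkina~\cite{Kor} computed series of two-dimensional examples face by face. J.-O.~Moussafir~\cite{Mou} proposed to guess a large part of a sail and to verify it afterwards.

O.~Karpenkov~\cite{Kar} adapted the last approach to periodic sails. For $n=2$ he proved that a set of faces $D$ is a fundamental domain if it satisfies seven conditions:
\begin{enumerate}
\item the closure of $D$ is a disk;
\item a given basis of $\Gamma$ glues this disk into a torus;
\item the planes of the two-dimensional faces avoid the origin;
\item the pyramids over these faces are empty;
\item at each edge the origin lies in the angle opposite to the dihedral angle;
\item the star of each vertex winds once around the ray through that vertex;
\item the vertices lie in one orthant.
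\end{enumerate}
His main theorem says that these conditions can be tested in $O(N^4)$ operations, where $N$ is the number of faces. He also conjectured that (1)--(6) imply~(7). His test of (4) rests on the classification of empty pyramids in $\R^3$ (see~\cite{KarP}), and for this reason \cite{Kar} gives no bound for $n\ge3$.

We know of no later improvement of that theorem, though parts of the problem have been studied. K.~Mehlhorn et al.~\cite{Meh} and K.~Rybnikov~\cite{Ryb} gave fast tests of convexity for polyhedral surfaces. V.~Kala and S.~H.~Man~\cite[Lemma~2.9]{KM} use a criterion, valid in any dimension, for faces $F$ with an integer form $\ell_F$. Integer programming in fixed dimension (H.~W.~Lenstra~\cite{Len}, F.~Eisenbrand~\cite{Eis}) decides whether a pyramid is empty, but its number of operations grows with the length of the coordinates.

Our main result is the following.

{\it In every fixed dimension, a conjectured fundamental domain of size $N$ can be tested in $O(N)$ additions, multiplications, comparisons, and divisibility tests, however large the integers are. The order $N$ cannot be lowered.}

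The size counts faces and their adjacencies (Definition~\ref{def}). For $n\le3$ it is at most $33$ times the number of faces. We also show that conditions (1)--(5) imply both (6) and~(7).

\subsection{Organization of the paper}

Section~1 describes the test and states the results. Section~2 collects known tools. In Section~3 we prove a local criterion for sails and deduce Karpenkov's conjecture. In Section~4 we carry out the stages of the test and count the operations. Section~5 contains an example showing that the main theorem fails without divisibility tests.

\section{Description of the new test}

\subsection{The form of a conjecture}

\begin{definition}\label{def}
A {\it diagram} is a finite nonempty connected directed graph, possibly with multiple arrows. Its nodes are called {\it cells} and have {\it ranks} $0,\dots,n$. Each arrow lowers the rank by one. Each cell of positive rank has an outgoing arrow, and each cell of rank less than $n$ has an incoming arrow.

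A {\it conjecture} consists of a diagram, an integer point for each cell of rank~$0$, an integer $d\times d$ matrix (the {\it label}) for each arrow, and a partition of the directed paths of length two into pairs. Its {\it size} $N$ is the total number of cells, arrows, and directed paths of length two.
\end{definition}

An arrow $G\to E$ with label $g$ claims that $g$ takes the face $E$ to a facet of the face $G$. A pair of paths records two facets of $G$ that meet in a face of codimension two. For a polygon this amounts to listing its sides in cyclic order.

If $G$ has rank $0$, let $[G]$ be its point. Otherwise let $[G]$ be the convex hull of the polytopes $g[E]$ over all arrows $G\to E$.

\begin{definition}
A conjecture is {\it true} if the following holds.

i) The labels lie in $\Gamma$. Paired paths have the same ends and the same product of labels.

ii) For each cell $G$ the dimension of $[G]$ is the rank of $G$. If this rank is positive, the polytopes $g[E]$ are the facets of $[G]$, each occurring once.

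iii) The map $G\mapsto[G]$ is a bijection onto a fundamental domain of a sail.
\end{definition}

Since $\Gamma$ acts freely, each fundamental domain is described by exactly one true conjecture.

\begin{remark}\label{size}
Suppose that a fundamental domain has $p_k$ faces of dimension $k$, and $p$ faces in all. Then $N=p+2p_1$ for $n=1$, and $N=p+8p_1$ for $n=2$. For $n=3$ let $a$ be the number of arrows from rank $2$ to rank $1$. A three-dimensional polytope has at most three times as many edges as facets, so counting paths from rank $3$ to rank $1$ gives $2a\le12p_2$. Hence $N=p+2p_1+2p_2+5a\le33p$. For $n\ge4$ we do not claim that $N=O(p)$.
\end{remark}

\subsection{Stages of the test and the main results}

An {\it operation} is an addition, subtraction, multiplication, or comparison of two integers, a test whether one integer divides another, or an access to memory. A divisibility test returns only ``yes'' or ``no''. We store rational numbers as unreduced fractions, so a problem of linear algebra of bounded size costs $O(1)$ operations. All implied constants depend only on $n$.

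These operations are all used in~\cite{Kar}. The theorem there mentions only additions, multiplications, and comparisons, but its third and fourth stages also charge constant cost for greatest common divisors and for checking that a rational number is an integer.

Our test has five stages:

1. test of the labels;

2. test of the faces;

3. test of the stars of the faces;

4. test that the pyramids are empty;

5. test that one chosen facet is equivalent to no other facet of the conjecture.

\begin{theorem}\label{main}
For every $n\ge1$ there are an effectively computable constant $C_n$ and a deterministic algorithm with the following property. Given $A$ and a conjecture of size $N$, the algorithm decides whether the conjecture is true in at most $C_nN$ operations. Any correct algorithm makes at least $(N-3)/2$ operations on every true conjecture of size $N$.
\end{theorem}

No basis of $\Gamma$ is part of the input. We shall see that the labels of a true conjecture generate $\Gamma$, so the test certifies the group as well.

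The test is justified by the following criterion. It contains no assumption on topology, on stars of vertices, or on orthants.

\begin{theorem}\label{crit}
Let $\mathcal F$ be a nonempty set of $n$-dimensional polytopes with integer vertices, consisting of finitely many orbits of a subgroup of $\Gamma$. Suppose that

{\rm a)} the hyperplane of each $F\in\mathcal F$ avoids the origin;

{\rm b)} for each $F\in\mathcal F$ and each facet $R$ of $F$ there is $F'\in\mathcal F$ such that $R\subset F'$ and $\ell_{F'}>1$ on $F\setminus R$.

\noindent Then each $F\in\mathcal F$ lies in an open orthant, and $\ell_F$ is positive on that orthant. Suppose also that

{\rm c)} the pyramid over each $F\in\mathcal F$ is empty.

\noindent Then $\mathcal F$ is the set of all facets of one or several sails.
\end{theorem}

\begin{corollary}\label{conj}
For $n=2$, Karpenkov's conditions {\rm(1)}, {\rm(2)}, {\rm(3)}, {\rm(5)} imply~{\rm(7)}, and conditions {\rm(1)--(5)} imply~{\rm(6)}.
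\end{corollary}

\begin{remark}
In~\cite{Kar} the input is a disk, and the identifications of its boundary edges are not listed. They can be recovered in linear time. Whether two edges are equivalent, and by which operator, is found in $O(1)$ operations from the element of $\Q[A]$ that takes one midpoint to the other. For a fundamental domain the glued boundary is a connected graph of Euler characteristic $-1$. It has no vertex of degree one, because the action is free, so it consists of at most three arcs. One scan of the boundary finds the partner of an edge, and the rest of its arc is matched by walking along the boundary. If three scans do not suffice, we reject. Thus Theorem~\ref{main} replaces $N^4$ by $N$ for the input of~\cite{Kar} too.
\end{remark}

\section{General facts concerning polytopes and lattices}

\subsection{Linear programming}

N.~Megiddo~\cite{Meg} proved that a linear program with $m$ constraints and at most $d$ variables can be solved deterministically in $O(m)$ arithmetic operations and comparisons. If the optimal set is bounded, optimizing the coordinates in turn gives an optimal vertex.

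At the same cost one can find at most $d$ constraints that alone give the same finite optimal value. Such constraints exist by duality. So if we split the constraints into $d+1$ nearly equal groups, some group can be dropped without changing the value. We find it by trial and repeat; the number of constraints decreases geometrically.

\subsection{Deep integer points}

For an integer $l\ge1$ put $\kappa(l)=8d(8l+7)^{2^{2d+1}}$.

\begin{theorem}[O.~Pikhurko, {\cite[Theorem~4]{Pik}}]\label{pik}
Let $P\ni0$ be a polytope of dimension between $1$ and $d$ with vertices in a lattice $\Lambda$. If the relative interior of $P$ meets $l\Lambda$, then it contains a point $p\in l\Lambda$ with
$$
p+\frac1{\kappa(l)}(P-P)\subset P.
$$
\end{theorem}

Pikhurko states that the coefficient of asymmetry of $P$ about $p$ is at most $\kappa(l)-1$. This means $p-P\subset(\kappa(l)-1)(P-p)$, and adding $P-p$ to both sides gives our form.

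\subsection{The theorems of Dirichlet and Kronecker}

For linearly independent vectors $f_1,\dots,f_s$ we write
$$
B(\theta;f_1,\dots,f_s)=\Big\{\sum z_if_i:\ |z_i|\le\theta\Big\}.
$$
If all $f_i$ lie in $P-P$ for a polytope $P$, this box lies in $s\theta(P-P)$.

\begin{lemma}\label{dir}
Let $f_1,\dots,f_s$ be independent vectors of a lattice $\Lambda$, let $W$ be their span, and let $M$ be a positive integer. For each $y\in\Lambda+W$ there are an integer $1\le\tau\le M^s$ and a vector $z\in B(1/M;f_1,\dots,f_s)$ with $\tau y+z\in\Lambda$.
\end{lemma}

\begin{proof}
Take $w\in W$ with $y+w\in\Lambda$. Apply Dirichlet's theorem on simultaneous approximation to the coordinates of $w$ in the basis $f_i$.
\end{proof}

The next lemma is a quantitative form of Kronecker's theorem. We prove it by the positive kernel method of H.~Bohr and B.~Jessen~\cite{BJ}.

Let $0<\delta<1/2$. Choose an integer $\omega\ge1/\delta$ with
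\begin{equation}\label{omega}
\cos^{2\omega}(\pi\delta)<(2\omega+1)^{-d}.
\end{equation}
Let $f_1,\dots,f_d\in\Z^d$ be independent, and let $x_1,\dots,x_d$ be the coordinates in this basis. Denote by $\mathcal M$ the set of forms $\mu=\sum m_ix_i$, with $m_i\in\Z$ and $|m_i|\le\omega$, that take integer values on $\Z^d$. Call a point $\xi$ {\it resonant} if $\mu(\xi)$ is within $1/4$ of an integer for all $\mu\in\mathcal M$.

\begin{lemma}\label{kro}
If $\max_i|x_i(\xi-p)|\le1/(4d\omega)$ for some $p\in\Z^d$, then $\xi$ is resonant. If $\xi$ is resonant, then $\max_i|x_i(\xi-p)|<\delta$ for some $p\in\Z^d$.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, consider
$$
\Theta(y)=\prod_{j=1}^d\cos^{2\omega}\big(\pi x_j(y)\big)
=\sum_{|m_j|\le\omega}t_m\exp\Big(2\pi\sqrt{-1}\sum_j m_jx_j(y)\Big).
$$
Here all $t_m$ are positive and $t_0\ge(2\omega+1)^{-d}$. Average $\Theta(\xi-p)$ over $p$ in the finite group $\Z^d/\sum\Z f_j$. Only the terms from $\mathcal M$ survive, and they have nonnegative real parts. So $\Theta(\xi-p)\ge t_0$ for some $p$. Each factor of $\Theta(\xi-p)$ is then at least $t_0$. By~\eqref{omega}, each $x_j(\xi-p)$ is at distance less than $\delta$ from an integer. It remains to shift $p$ by an integer combination of the $f_j$.
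\end{proof}

The set $\mathcal M$ is found in $O(1)$ operations, by divisibility tests. The principle that boundedly many integer relations decide whether a subgroup of a torus meets a fixed open set is due to J.~Lawrence~\cite{Law}.

\section{On locally convex families of faces}

In this section we prove Theorem~\ref{crit} and Corollary~\ref{conj}. Let $C_F$ be the cone over $F\in\mathcal F$. For each facet $R$ of $F$ fix a polytope $F_R=F'$ as in~b). The form $\ell_{F_R}-\ell_F$ vanishes on $R$ and is positive on $F\setminus R$. Hence
\begin{equation}\label{cone}
C_F=\{x:\ \ell_{F_R}(x)\ge\ell_F(x)\text{ for all facets $R$ of $F$}\}.
\end{equation}

\subsection{Each face lies in an orthant}

Let $e$ be a vector of an eigenbasis of $A$, and let $\chi$ be the corresponding coordinate form. Consider the function
$$
\psi(F,v)=\chi(v)\,\ell_F(e),\qquad F\in\mathcal F,\quad v\in F.
$$
An operator $\gamma\in\Gamma$ multiplies the first factor by its eigenvalue and divides the second by the same number, since $\ell_{\gamma F}=\ell_F\circ\gamma^{-1}$. There are finitely many orbits, so $\psi$ attains its minimum at some pair $(F,v)$.

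Suppose that the minimum is negative. After changing the sign of $e$ if necessary, we have $\chi(v)>0>\ell_F(e)$. If a facet $R$ of $F$ contains $v$, then $v\in F_R$, and minimality gives $\ell_{F_R}(e)\ge\ell_F(e)$. For the other facets the inequality in~\eqref{cone} is strict at $v$. Therefore $v+te\in C_F$ for small $t>0$, and
$$
v'=\frac{v+te}{1+t\ell_F(e)}\in F.
$$
But $\chi(v')>\chi(v)$, so $\psi(F,v')<\psi(F,v)$. This is a contradiction.

Thus $\psi\ge0$. If $v$ is a vertex, both factors of $\psi(F,v)$ are nonzero, because $v$ and $\ell_F$ are rational. So $\chi$ has the sign of $\ell_F(e)$ on all of $F$. This holds for each vector of the eigenbasis, which proves the first part of Theorem~\ref{crit}.

\subsection{Conclusion of the proof of Theorem~\ref{crit}}

Let $K$ be an orthant for which the set $\mathcal F_K=\{F\in\mathcal F:F\subset K\}$ is nonempty. With each $F$ this set contains all $F_R$. We use the minimization familiar from G.~Voronoi's theory of perfect forms~\cite{Vor}.

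Fix $x\in K$. The forms $\ell_F$, $F\in\mathcal F_K$, are positive on $K$ and have a common denominator. So only finitely many of them take a value below a given bound at $x$. Choose $F\in\mathcal F_K$ with the least value $\ell_F(x)$. Then $x\in C_F$ by~\eqref{cone}. If $x$ is an integer point, c) shows that this least value is at least $1$.

It follows that $\ell_F\ge1$ on $\mathcal K$ for every $F\in\mathcal F_K$. By~\eqref{cone}, the set $\mathcal K\cap\{\ell_F=1\}$ is contained in $F$. It also contains $F$, since the vertices of $F$ lie in $K\cap\Z^d$. So $F$ is a facet of the sail. We have seen that the cones $C_F$ cover $K$, and each ray of $K$ meets the sail once. Hence all facets of the sail occur. \qed

\subsection{Proof of Corollary~\ref{conj}}

Let $\mathcal F$ consist of the images of the two-dimensional faces of $D$ under $\Gamma$. By (1) and (2), each edge of such a face is shared with a second face. Then (3) and (5) give a) and b). So each closed face lies in an open orthant. The closure of $D$ is connected, and (7) follows.

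If (4) holds too, these faces are facets of one sail $S$. The torus glued from $D$ maps onto the torus $S/\Gamma$. This map is a covering, branched at most at the vertices. By the Riemann--Hurwitz formula there is no branching. So each star is mapped homeomorphically onto a star of $S$, which gives~(6). \qed

\section{Test of a conjecture in arbitrary dimension}

At each stage we assume that the previous stages have been passed. If a check fails, the conjecture is rejected.

\subsection{Stage 1. Test of the labels}

A rational matrix commuting with $A$ has real eigenvalues. So it lies in $\Gamma$ if and only if its entries are integers, its determinant is $1$, and the coefficients of its characteristic polynomial strictly alternate in sign. Hence condition i) can be checked in $O(N)$ operations.

We can now define the {\it lifted diagram}. Its cells are the pairs $(\gamma,G)$ with $\gamma\in\Gamma$, and the polytope of such a cell is $\gamma[G]$. An arrow $G\to E$ with label $g$ gives the arrows $(\gamma,G)\to(\gamma g,E)$. By i), the pairing lifts to a pairing of paths with common ends.

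From now on, cells are cells of the lifted diagram. We write $E\le G$ if there is a directed path from $G$ to $E$. All properties that we test are invariant under $\Gamma$, so computations are made only for the cells $(1,G)$. Data for their neighbours are obtained by applying labels or their inverses.

\subsection{Stage 2. Test of the faces}

Call a cell {\it correct} if it satisfies ii). Cells of rank $0$ are correct. For each correct cell $E$ we store an affine basis of the plane of $[E]$, chosen among the points of the cells of rank $0$ below $E$. Its barycentre $b_E$ lies in the relative interior of $[E]$.

The next lemma adapts the convexity test of~\cite{Meh}.

\begin{lemma}\label{faces}
One can decide in $O(N)$ operations whether all cells are correct.
\end{lemma}

\begin{proof}
We proceed by increasing rank. A cell of rank $1$ must have exactly two arrows, leading to distinct points.

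Let $G$ have rank $k\ge2$, let its arrows lead to $E_1,\dots,E_m$, and let all cells of smaller rank be correct. From the stored bases we check that $\dim[G]=k$ and select an affine basis. We work in the plane of $[G]$, with $b_G$ as the origin, and make three checks.

First, the plane of each $[E_i]$ must avoid $b_G$. Let $h_i$ be the linear form equal to $1$ on it, and let $C_i$ be the cone over $[E_i]$.

Second, for each pair of paths $G\to E_i\to R$ and $G\to E_j\to R$ we require $h_j(b_{E_i})<1$ and $h_i(b_{E_j})<1$. Call such $i$ and $j$ neighbours. Then $C_i$ and $C_j$ lie on opposite sides of their common facet, and $C_i$ is given by the inequalities $h_i\ge h_j$ over the neighbours $j$ of $i$.

Third, we require $b_{E_1}\notin C_i$ for all $i\ne1$.

A correct cell passes these checks. Conversely, suppose that they are passed. The facets of the cones $C_i$ are matched in pairs. So a path in general position enters one cone whenever it leaves another, and the number of cones containing a generic point is constant. By the third check this number is $1$. The closed cones $C_i'=\{h_i=\max_jh_j\}$ cover the space, and $C_i'\subset C_i$. Hence every generic point of $C_i$ lies in $C_i'$, and $C_i'=C_i$. Therefore $\{\max_jh_j\le1\}$ is a polytope whose facets are the $[E_i]$, each occurring once. It equals $[G]$, so $G$ is correct.

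The cost for $G$ is proportional to the number of arrows and paths of length two that start at $G$. The total is $O(N)$.
\end{proof}

\begin{lemma}\label{poset}
If all cells are correct, then $E\mapsto[E]$ is an isomorphism from the ordered set $\{E:E\le G\}$ onto the set of nonempty faces of $[G]$.
\end{lemma}

\begin{proof}
Paths from $G$ correspond bijectively to descending chains of faces that start at $[G]$ and skip no dimension. In a polytope, any two such chains with the same last face are connected by steps that change one intermediate face. Exactly two faces lie strictly between two incident faces whose dimensions differ by two. So each step replaces a path of length two by its partner, and does not change the last cell. Hence each face comes from exactly one cell. Finally, if $[E]\subset[E']$, a chain through both faces shows that $E\le E'$.
\end{proof}

We finish this stage by checking that the hyperplane of $[F]$ avoids the origin for each cell $F$ of rank $n$. We write $\ell_F$ for its form. A true conjecture passes this check, with $\ell_F\ge1$ on $\mathcal K$, because its faces are bounded and $t\mathcal K\subset\mathcal K$ for $t\ge1$.

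\subsection{Stage 3. Test of the stars}

Reverse all arrows, replace each rank $k$ by $n-k$, and attach the point $\ell_F$ of the dual space to each cell $F$ of former rank $n$. The polytope of a cell $G$ in the reversed diagram is
$$
G^*=\conv\{\ell_F:\ F\ge G,\ F\text{ has rank }n\}.
$$
Lemmas~\ref{faces} and~\ref{poset} do not use integrality, so they apply to this diagram. We check that all its cells are correct. This gives a point $b_G^*$ in the relative interior of each $G^*$.

Return to the original directions and ranks. For each arrow $H\to G$ choose, from the stored basis of $H$, an integer point $w_H\in[H]$ outside the plane of $[G]$. (It depends on $G$ too, but $G$ will always be fixed.) We check that $b_G^*(w_H)>1$. The whole stage costs $O(N)$ operations.

A true conjecture passes this stage. Indeed, its lifted diagram is the Hasse diagram of the faces of a sail. The polytope $G^*$ is a cross-section of the normal cone of $\mathcal K$ at $[G]$, and its facets are the $H^*$. A form in the relative interior of $G^*$ exceeds $1$ on $\mathcal K\setminus[G]$.

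\begin{lemma}\label{star}
After Stage~3 the following holds.

{\rm1)} $G^*=\{\ell:\ \ell=1\text{ on }[G],\ \ell(w_H)\ge1\text{ for all arrows }H\to G\}$.

{\rm2)} For each $\ell\in G^*$ there is a cell $F\ge G$ of rank $n$ such that $[F]$ contains all $w_H$ with $\ell(w_H)=1$.

{\rm3)} The polytopes $[F]$ of rank $n$ satisfy {\rm a)} and {\rm b)} of Theorem~\ref{crit}.
\end{lemma}

\begin{proof}
Let $G$ have rank $k$. The forms equal to $1$ on $[G]$ make up an affine space of dimension $n-k=\dim G^*$. In it the facet $H^*$ spans the hyperplane $\ell(w_H)=1$. The last check determines on which side $G^*$ lies. This proves~1).

Let $\ell_F$, with $F\ge G$, be a vertex of the smallest face of $G^*$ containing $\ell$. If $\ell(w_H)=1$, then $\ell\in H^*$, and so $\ell_F\in H^*$. By Lemma~\ref{poset} for the reversed diagram, $F\ge H$. This proves~2).

A cell of rank $n-1$ has exactly two incoming arrows, from cells $F$ and $F'$ with $\ell_F\ne\ell_{F'}$. By 1), we have $\ell_{F'}(w_F)>1$ and $\ell_F(w_{F'})>1$. This gives~3).
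\end{proof}

\subsection{Lemma on a basis of bounded index}

We now prepare Stage~4. Theorem~\ref{pik} and Lemma~\ref{kro} detect interior integer points of a full-dimensional pyramid. For the pyramid over a smaller face one also needs to control the lattice in its span, which is ordinarily done by Euclid's algorithm. Instead we shall find, among the points $w_H$, a basis of a sublattice of bounded index in the quotient lattice.

Let $\Lambda$ be a full lattice in a real space $V$ of dimension $r\le n$. For $u_1,\dots,u_m\in\Lambda$ consider a system of inequalities
\begin{equation}\label{sys}
\lambda(u_j)\ge c_j\quad(j=1,\dots,m),\qquad\lambda\in V^*.
\end{equation}
An inequality is {\it tight} at $\lambda$ if it is an equality there.

\begin{definition}
Let $l$ be a positive integer. The system has {\it property $S(l)$} if $\sum a_j\ge1/l$ whenever $a_j\ge0$, $\sum a_ju_j\in\Lambda\setminus\{0\}$, and all inequalities with $a_j>0$ are tight at a common solution.
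\end{definition}

\begin{lemma}\label{frame}
There is an algorithm which, given a system~\eqref{sys} with rational data and with a nonempty bounded solution set, selects a basis of $V$ among the $u_j$ in $O(m+1)$ operations. It uses neither $\Lambda$ nor $l$. If the system has property $S(l)$, the basis generates a sublattice of $\Lambda$ of index at most $I(r,l)$, where $I$ is a computable function.
\end{lemma}

The proof combines two ideas from toric geometry. The shift of the inequalities comes from polyhedral adjunction~\cite{DHNP}, and Step~2 below is essentially an argument of A.~Paffenholz~\cite{Paf}. The use of the box principle in Step~4 follows V.~Alexeev and A.~Borisov~\cite{AB}.

\begin{proof}
We use induction on $r$, with $I(0,l)=1$. Let $r\ge1$, and discard the inequalities with $u_j=0$.

{\it Step 1. The algorithm.} Find the largest $t$ for which the shifted system
\begin{equation}\label{shift}
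\lambda(u_j)\ge c_j+t
\end{equation}
has a solution $\lambda^*$. We have $t\ge0$. The maximum is finite, because boundedness of the solution set of~\eqref{sys} means that the $u_j$ positively span $V$. By Section~2.1 we can also find at most $d$ inequalities that give the same maximum. By duality, $0$ is a convex combination of the vectors $u_j$ of those among them that are tight at $\lambda^*$. Take such a combination with minimal support $J$.

Then $\Sigma=\conv\{u_j:j\in J\}$ is a simplex of some dimension $s\ge1$, with $0$ in its relative interior. Let $f_1,\dots,f_s$ be all its vertices but one. They form a basis of $W=\lin\Sigma$.

For any solution $\lambda$ of~\eqref{shift}, the numbers $(\lambda-\lambda^*)(u_j)$, $j\in J$, are nonnegative, and a positive combination of them vanishes. So the inequalities from $J$ are tight at all solutions. Hence the solutions are the forms $\lambda^*+\mu$, where $\mu\in(V/W)^*$ satisfies
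\begin{equation}\label{quot}
\mu(u_j+W)\ge c_j+t-\lambda^*(u_j).
\end{equation}
This system has a nonempty bounded solution set. Apply the algorithm to it, and add the selected vectors $u_j$ to $f_1,\dots,f_s$. We obtain a basis of $V$ in $O(m+1)$ operations.

From now on suppose that \eqref{sys} has property $S(l)$.

{\it Step 2. The system \eqref{shift} has property $S(l)$.} We may assume that $t>0$. Let $y=\sum b_ju_j\in\Lambda\setminus\{0\}$, where the coefficients $b_j\ge0$ are supported on inequalities tight at a solution $\lambda$ of~\eqref{shift}. Among the solutions of~\eqref{sys}, let $\lambda_0$ have the least value at $y$. By duality $y=\sum a_ju_j$, where the $a_j\ge0$ are supported on inequalities of~\eqref{sys} tight at $\lambda_0$. The two expressions for $y$ give
$$
t\sum a_j\ \le\ (\lambda-\lambda_0)(y)\ \le\ t\sum b_j.
$$
Therefore $\sum b_j\ge\sum a_j\ge1/l$.

{\it Step 3. The index in $W$.} If $ly$ lies in the relative interior of $\Sigma$, then $y$ is a nonnegative combination of the $u_j$, $j\in J$, with sum of coefficients less than $1/l$. So by Step~2 the origin is the only point of $l\Lambda$ in this relative interior. Theorem~\ref{pik} now gives $\Sigma-\Sigma\subset\kappa(l)\Sigma$. Put $M=2dl\kappa(l)$. Then
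\begin{equation}\label{box}
B(1/M;f_1,\dots,f_s)\subset\frac1{2l}\Sigma.
\end{equation}
By Step~2 this box contains no nonzero point of $\Lambda$. By the box principle, $\sum\Z f_i$ has index at most $M^s$ in $\Lambda\cap W$.

{\it Step 4. The system \eqref{quot} has property $S(2lM^d)$ for the image of $\Lambda$ in $V/W$.} Let $y=\sum a_ju_j$ lie in $(\Lambda+W)\setminus W$, where the $a_j\ge0$ are supported on inequalities tight at a solution $\mu$. Lemma~\ref{dir} gives a nonzero point $\tau y+z\in\Lambda$, with $\tau\le M^d$ and $z$ in the box~\eqref{box}. This point is a nonnegative combination of the $u_j$ with sum of coefficients $\tau\sum a_j+1/(2l)$. All inequalities involved are tight at the solution $\lambda^*+\mu$ of~\eqref{shift}. By Step~2 the sum is at least $1/l$. Hence $\sum a_j\ge1/(2lM^d)$.

The index in $\Lambda$ is the product of the indices in $W$ and in $V/W$. So we may take $I(r,l)=M^d\max_{r'<r}I(r',2lM^d)$.
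\end{proof}

\subsection{Lemma on a bad cell of maximal rank}

Put $P_G=\conv(0,[G])$. Call a cell $G$ {\it bad} if the relative interior of $P_G$ contains an integer point. By Lemma~\ref{poset}, the pyramids over all cells of rank $n$ are empty if and only if no cell is bad.

For a cell $G$ let $V=\R^d/\lin[G]$. Let $\Lambda$ and $u_H$ be the images of $\Z^d$ and $w_H$ in $V$. The {\it system of $G$} is
$$
\lambda(u_H)\ge1-b_G^*(w_H)\qquad\text{for all arrows }H\to G.
$$
By Lemma~\ref{star} its solution set is $G^*-b_G^*$, which is nonempty and bounded. We do not claim a uniform property $S(l)$ for all cells. It is enough to have it for one bad cell whenever bad cells exist. Put
$$
\kappa=\kappa(1),\qquad M_0=2d\kappa,\qquad l_0=2\kappa M_0^d.
$$

\begin{lemma}\label{bad}
If $G$ has maximal rank among the bad cells, then the system of $G$ has property $S(l_0)$.
\end{lemma}

\begin{proof}
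Write $P=P_G$ and $W=\lin P$. By Theorem~\ref{pik}, the relative interior of $P$ contains an integer point $p$ with
\begin{equation}\label{deep}
p+\frac1\kappa(P-P)\subset P.
\end{equation}
Suppose that property $S(l_0)$ fails. Then there is a vector $y=\sum a_Hw_H$ in $(\Z^d+W)\setminus W$, with $a_H\ge0$ and $\sum a_H<1/l_0$, supported on inequalities tight at a common solution. By part 2) of Lemma~\ref{star}, all $w_H$ with $a_H>0$ lie in $[F]$ for one cell $F\ge G$ of rank $n$.

Choose a basis $f_1,\dots,f_s$ of $W$ among the vertices of $[G]$, and apply Lemma~\ref{dir} with $M=M_0$. We obtain an integer point
$$
p'=(p+z)+\tau y\notin W,\qquad 1\le\tau\le M_0^d,\quad z\in\frac1{2\kappa}(P-P).
$$
By~\eqref{deep}, the points $p+2z$ and $p+z+f_1/(2\kappa)$ lie in $P$. So $p+z$ lies in the relative interior of $P$, and $\ell_F(p+z)\le1-1/(2\kappa)$. Hence $p'$ lies in the cone over $[F]$, and
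$$
\ell_F(p')\le1-\frac1{2\kappa}+M_0^d\sum a_H<1.
$$
The smallest face of this cone that contains $p'$ also contains the summand $p+z$, and therefore contains $[G]$. It is not contained in $W$. So it is the cone over $[G']$ for a cell $G'\le F$ of greater rank than $G$. The point $p'$ shows that $G'$ is bad, a contradiction.
\end{proof}

\subsection{Stage 4. Test that the pyramids are empty}

Put
$$
q=\Big(\max_{r\le n}I(r,l_0)\Big)!,\qquad\delta=\min\Big(\frac1q,\frac1{2d\kappa}\Big),
$$
and choose $\omega\ge1/\delta$ satisfying~\eqref{omega}. These constants depend only on $n$.

\begin{lemma}\label{empty}
One can decide in $O(N)$ operations whether a bad cell exists.
\end{lemma}

\begin{proof}
For each cell $G$, of rank $s-1$ say, we perform four steps.

{\it Step 1.} Choose vertices $f_1,\dots,f_s$ of $[G]$ as follows. Let $\varphi_i$ be a nonzero rational form on $\lin[G]$ vanishing at $f_1,\dots,f_{i-1}$. Let $f_i$ be a vertex maximizing $|\varphi_i|$ on $[G]$, found by linear programming. These vertices form a basis of $\lin[G]$. If $\sum z_jf_j\in P_G$, applying $\varphi_i$ gives $|z_i|\le1+\sum_{j>i}|z_j|$. So $P_G\subset B(2^d;f_1,\dots,f_s)$.

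{\it Step 2.} Apply Lemma~\ref{frame} to the system of $G$. Let $f_{s+1},\dots,f_d$ be the points $w_H$ whose images are selected. Then $f_1,\dots,f_d$ is a basis of $\R^d$ consisting of integer vectors. Let $x_1,\dots,x_d$ be the coordinates in it.

{\it Step 3.} Check whether the forms $qx_{s+1},\dots,qx_d$ have integer coefficients. If not, go on to the next cell without rejecting the conjecture.

{\it Step 4.} Compute the set $\mathcal M$ of Section~2.3. Run through the points
$$
\xi=\sum_{i\le s}\xi_if_i,\qquad\xi_i\in\frac1{4d\omega}\Z,\quad|\xi_i|\le2^d.
$$
Report that $G$ is bad if one of them is resonant and satisfies
\begin{equation}\label{fit}
\xi+B(\delta;f_1,\dots,f_s)\subset P_G.
\end{equation}

Suppose that $G$ is reported. Lemma~\ref{kro} gives an integer point $p$ with $|x_i(\xi-p)|<\delta$ for all $i$. For $i>s$ the number $qx_i(p)$ is an integer of absolute value less than $1$, so it is zero. By~\eqref{fit}, the point $p$ lies in the relative interior of $P_G$. So $G$ is indeed bad.

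Conversely, suppose that bad cells exist, and let $G$ be one of maximal rank. By Lemmas~\ref{frame} and~\ref{bad}, the images of $f_{s+1},\dots,f_d$ generate a sublattice of $\Lambda$ whose index divides $q$. So the check of Step~3 succeeds. Let $p$ be as in~\eqref{deep}. Some point $\xi$ of Step~4 satisfies $|x_i(\xi-p)|\le1/(4d\omega)\le\delta$ for all $i$. It is resonant by Lemma~\ref{kro}. Moreover,
$$
\xi+B(\delta;f_1,\dots,f_s)\subset p+2d\delta(P_G-P_G)\subset P_G.
$$
So $G$ is reported.

It remains to count operations. The facet inequalities of $[G]$ and $P_G$ are obtained from the stored bases, at cost $O(1)$ for each outgoing arrow. Step~1 solves boundedly many linear programs with these inequalities. Step~2 is linear in the number of incoming arrows. Step~3 and the computation of $\mathcal M$ cost $O(1)$. There are boundedly many points $\xi$, and the values $\mu(\xi)=\sum m_i\xi_i$ belong to a fixed finite set. Condition~\eqref{fit} is checked by substituting $2^s$ points into the facet inequalities. Thus the cost for $G$ is proportional to the number of arrows at $G$, and the total is $O(N)$.
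\end{proof}

We reject the conjecture if a bad cell exists. A true conjecture has none.

\subsection{Stage 5; conclusion of the proof of Theorem~\ref{main}}

By Theorem~\ref{crit}, the polytopes of the cells of rank $n$ are now exactly the facets of some sails. The original diagram is connected and $\Gamma$ preserves each orthant, so there is only one sail. It remains to exclude repetitions.

Fix a cell $F_1$ of rank $n$ in the original diagram. For each other cell $F$ of rank $n$ in that diagram, compute the unique $g\in\Q[A]$ with $\ell_F\circ g=\ell_{F_1}$. Reject if $g\in\Gamma$. This costs $O(N)$ operations. A facet of the sail is determined by its form, so we reject exactly when $[F_1]$ is equivalent to another $[F]$. A true conjecture passes.

Suppose that all five stages are passed. For a facet $\Phi$ of the sail let $\nu(\Phi)$ be the number of lifted cells $F$ with $[F]=\Phi$. Stage~5 and the freeness of the action give $\nu([F_1])=1$.

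Let two facets $\Phi$ and $\Phi'$ meet in a face of dimension $n-1$. Each cell over $\Phi$ has exactly one arrow to a cell over this face. That cell has exactly one other incoming arrow, and it comes from a cell over $\Phi'$. This correspondence is symmetric, so $\nu(\Phi)=\nu(\Phi')$. Any two facets of the sail are joined by a chain of adjacent facets. Hence $\nu=1$ everywhere.

By Lemma~\ref{poset}, every face of the sail has the form $[G]$. Suppose that $[G]=[G']$, and take cells $F\ge G$ and $F'\ge G'$ of rank $n$. Join $[F]$ to $[F']$ by a chain of adjacent facets containing $[G]$. If $G$ lies below the cell of one facet of the chain, then by Lemma~\ref{poset} it lies below the cell of rank $n-1$ leading to the next facet, and so below the cell of that facet. Thus $G\le F'$. Lemma~\ref{poset} now gives $G=G'$.

So the lifted cells correspond bijectively and equivariantly to the faces of the sail. This is condition iii), and the conjecture is true. In particular the lifted diagram is connected, so the labels generate $\Gamma$. Each stage costs $O(N)$ operations with an effective constant. This proves the upper bound.

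For the lower bound, consider a true conjecture with $a$ arrows and $b$ pairs of paths. It has at most $a+1$ cells, so $N\le2a+2b+1$. Replacing a label by the zero matrix makes it false. So does exchanging partners between two pairs. A correct algorithm must therefore read all labels and all pairs but one. This takes at least $a+b-1\ge(N-3)/2$ operations. \qed

\begin{remark}
The constant $C_n$ given by Stage~4 is enormous. For actual computations one would keep Stages 1, 2, 3, and~5, and test the pyramids by integer programming or, for $n=2$, by the classification in~\cite{KarP}.
\end{remark}

\section{An example in which divisibility tests are necessary}

\begin{proposition}
For $n=1$, no algorithm without divisibility tests decides the truth of all conjectures in a number of operations bounded in terms of $N$.
\end{proposition}

\begin{proof}
For an integer $u$ consider
$$
A_u=\begin{pmatrix}2u+1&1+2u-u^2\\4&5-2u\end{pmatrix},\qquad v=(1,0).
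$$
The characteristic polynomial of $A_u$ is $\lambda^2-6\lambda+1$. Take the conjecture with one vertex $v$ and one edge, whose two arrows are labelled by the identity and by $A_u$. Its size is $4$. The edge $F$ joins $(1,0)$ to $(2u+1,4)$, and $\ell_F(x,y)=x-uy/2$.

From $A_u+A_u^{-1}=6$ we get $\ell_F(A_u^{-1}v)=\ell_F(A_u^2v)=5$. So the edges $A_u^kF$ satisfy a) and b) of Theorem~\ref{crit}. If $u$ is even, then $\ell_F$ is an integer form and c) holds too. These edges then form a sail, and the conjecture is true. If $u$ is odd, then $(v+A_uv)/4$ is an integer point inside the pyramid over $F$, and the conjecture is false.

In a bounded number of additions, subtractions, and multiplications, only finitely many polynomials in $u$ can arise. All comparisons between them have constant outcomes for large $u$. So the algorithm gives the same answer for all large $u$, which is a contradiction.
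\end{proof}

We do not have such an example in higher dimensions.

\begin{problem}
Are divisibility tests necessary in Theorem~\ref{main} for every $n\ge2$?
\end{problem}

\end{document}
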